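\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\title[The ordered atomless Boolean algebra has no generic automorphism]{The ordered atomless Boolean algebra has no generic automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\BB}{\mathbb B}
\newcommand{\VV}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\inv}{^{-1}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
The countable atomless Boolean algebra and the order of the rationals each have a comeagre conjugacy class of automorphisms. We show that this fails for the atomless Boolean algebra with its natural order: its extremely amenable automorphism group has a dense conjugacy class, but all of its conjugacy classes are meagre. Moreover, the typical automorphism has no proper roots and is conjugate to none of its other powers, including its inverse.

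We also prove that all conjugacy classes are meagre in the automorphism group of the naturally ordered countable vector space over a finite field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\A$ be a finite Boolean algebra whose atoms are linearly ordered. This order extends to all of $\A$ by the rule
$$
A<B\quad\Longleftrightarrow\quad\text{the largest atom below }A\triangle B\text{ lies below }B,
$$
and the orders obtained in this way are called \emph{natural}. In the same manner, if $F$ is a finite field with a fixed linear order in which $0$ comes first, each ordered basis of a finite-dimensional $F$-vector space gives a natural, that is antilexicographic, order on the space. These orders are the subject of the following result.

\begin{thm}[A. S. Kechris, V. G. Pestov and S. Todorcevic \cite{kpt}]\label{kpt}
The finite naturally ordered Boolean algebras form a Fra\"iss\'e class, and so do the finite naturally ordered $F$-vector spaces. The automorphism groups of their respective limits $\BB$ and $\VV$ are extremely amenable.
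\end{thm}

We use only the first assertion. It says that every isomorphism between finite substructures of $\BB$ extends to an automorphism, and that every finite naturally ordered extension of a finite substructure of $\BB$ embeds into $\BB$ over that substructure. The same holds for $\VV$. Both automorphism groups are Polish in the topology of pointwise convergence. Since $\BB$ without its order is the countable atomless Boolean algebra, $\Aut(\BB)$ is a closed subgroup of the homeomorphism group of Cantor space.

Following J. K. Truss \cite{truss}, an automorphism is called \emph{generic} if its conjugacy class is comeagre. Truss showed that $(\Q,<)$ has a generic automorphism. Kechris and C. Rosendal \cite{kr} did the same for the unordered atomless Boolean algebra, and E. Akin, E. Glasner and B. Weiss \cite{agw} described that automorphism explicitly. Among the ordered structures of Ramsey theory both answers occur. K. Slutsky \cite{slutsky} proved that the ordered random graph and the ordered rational Urysohn space have no generic automorphism. A. Kwiatkowska and M. Malicki \cite{km} gave general conditions excluding generic automorphisms, and showed on the other hand that the ordered random poset and the ordered boron tree have them.

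To our knowledge, the problem has remained open for $\BB$ and $\VV$, two of the principal examples in \cite{kpt}. The conditions of \cite{km} are formulated for relational classes and for expansions by arbitrary linear orders, whereas a natural order is closely tied to the algebraic operations. We show that $\Aut(\BB)$ has a dense conjugacy class and that all of its conjugacy classes are meagre (Theorem \ref{meagre}).

The known negative results rest on the freedom to choose relations between distant points of an orbit. In a Boolean algebra finitely many values of an automorphism can remove this freedom, since an orbit that enters a forward invariant set stays there. We therefore use a different invariant. The natural order forbids certain forward invariant sets to split into smaller ones, and this makes the phase difference between two orbits entering such a set well defined modulo $n$, whenever it exists. For large primes $n$, a small perturbation can give it any value we like.

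The same invariant decides the existence of roots. We say that the \emph{typical} element of a Polish group has a property if the property holds on a comeagre set. J. King \cite{king} proved that the typical measure preserving transformation has roots of all orders, and R. Carroy and J. Melleray \cite{cm} have recently developed a general approach to results of this kind. In $\Aut(\BB)$ the opposite happens: the typical element has no proper roots and is not conjugate to any of its other powers (Theorem \ref{roots}).

\

In the last section we prove that the conjugacy classes of $\Aut(\VV)$ are meagre as well. This case is easier, and the proof is a linear version of the idea of Slutsky and of Kwiatkowska and Malicki mentioned above.

\section{Conjugacy classes in the ordered Boolean algebra}

Throughout this section and the next, $G=\Aut(\BB)$.

\subsection{Points of a naturally ordered algebra}\label{points}
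Let $(Q,<)$ be a linear order, and consider a finite algebra of subsets of $Q$ in which every non-empty set $A$ has a greatest element $\tp A$. Ordering the atoms by their greatest elements, we obtain the natural order
$$
A<B\quad\Longleftrightarrow\quad \tp(A\triangle B)\in B.
$$

The algebra $\BB$ has a canonical representation of this form. For finite subalgebras $\A\subseteq\B$ of $\BB$, send each atom of $\A$ to the largest atom of $\B$ below it. These maps preserve the order, are compatible with each other, and respect the relation of lying below a given element of $\A$. Let $P$ be the direct limit of the sets of atoms along these maps. Then $P$ is linearly ordered and $\BB$ is an algebra of subsets of $P$. Every non-empty $A\in\BB$ has a greatest element $\tp A$, and every point of $P$ is the top of some $A\in\BB$. The group $G$ acts on $P$ by order automorphisms, inducing its action on $\BB$. In particular, $\tp gA=g\tp A$.

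We say that $p\in P$ \emph{rises} under $g$ if $gp>p$ and \emph{falls} if $gp<p$. These properties are constant along $g$-orbits, and an orbit which is not a fixed point is ordered like $\Z$. A function with finite range, defined on some $M\in\BB$, is \emph{measurable} if its level sets belong to $\BB$.

\subsection{Models of partial automorphisms}
A neighbourhood basis at $g\in G$ is formed by the sets
$$
U(g,\A)=\{f\in G\mid f\inv A=g\inv A\text{ for all }A\in\A\},
$$
where $\A$ is a finite subalgebra of $\BB$. As is customary for homeomorphisms of Cantor space \cite{agw,bd}, we describe such a set by a directed graph. Its vertices are the atoms of $\A$, and $e=(A,B)$ is an edge if $A\cap g\inv B\neq\emptyset$. In that case we put
$$
t_e=\tp(A\cap g\inv B).
$$

A \emph{model} of $(g,\A)$ consists of a linear order $Q$, an order automorphism $s$ of $Q$ and a map $\lambda$ from $Q$ to the vertices, such that
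\begin{itemize}
\item[(1)] for every $q\in Q$, the \emph{label} $e(q)=(\lambda(q),\lambda(sq))$ is an edge,
\item[(2)] for every edge $e$, the set $Q_e=\{q\mid e(q)=e\}$ has a greatest element, and these greatest elements are ordered in the same way as the points $t_e$.
\end{itemize}
To specify $\lambda$ is the same as to assign a two-sided infinite walk in the graph to each $s$-orbit, with a constant walk for each fixed point. The order $P$, with $s=g$ and $\lambda(p)$ the atom containing $p$, is a model.

A finite partition $\RR$ of $Q$ is \emph{admissible} if $\lambda$ is constant on its members and every non-empty set $R\cap s\inv R'$, with $R,R'\in\RR$, has a greatest element.

\begin{lemma}\label{realise}
Let $\RR$ be an admissible partition of a model of $(g,\A)$. Then there are $g'\in U(g,\A)$ and an order preserving embedding $\iota$ into $\BB$ of the algebra generated by $\RR\cup s\inv\RR$ such that
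$$
\iota(\lambda\inv A)=A\qquad\text{and}\qquad\iota(s\inv R)=g'^{\,-1}\iota(R)
$$
for all vertices $A$ and all $R\in\RR$.
\end{lemma}

\begin{proof}
By admissibility, the algebra generated by $\RR\cup s\inv\RR$ is naturally ordered. By (2), the map $Q_{(A,B)}\mapsto A\cap g\inv B$ is an order preserving embedding of one of its subalgebras into $\BB$. Extend it to an embedding $\iota$ of the whole algebra. Then $\iota(\lambda\inv A)=A$ and $\iota(s\inv\lambda\inv A)=g\inv A$ for every vertex $A$.

Since $s$ preserves the order of $Q$, the map $\iota(s\inv R)\mapsto\iota(R)$ defines an order isomorphism between finite subalgebras of $\BB$. Extend it to $g'\in G$. Then $g'(g\inv A)=A$ for every vertex $A$, so $g'\in U(g,\A)$.
\end{proof}

\begin{prop}\label{dense}
The group $G$ has a dense conjugacy class.
\end{prop}

\begin{proof}
By the Baire category theorem, it is enough to show that some conjugate of $U(g,\A)$ meets $U(f,\B)$, for any two such sets. Order $Q=P\times P$ lexicographically, let $s=g\times f$, and let $\lambda(p,q)$ be the atom of $\A$ containing $p$. A rectangle $A\times B$ with non-empty sides in $\BB$ has greatest element $(\tp A,\tp B)$. So this is a model of $(g,\A)$, and the products of atoms of $\A$ and $\B$ form an admissible partition.

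Let $g'$ and $\iota$ be given by Lemma \ref{realise}. On the algebra generated by $\B\cup f\inv\B$, the map $X\mapsto\iota(P\times X)$ preserves the order, so it extends to some $k\in G$. Then $k\inv g'k\in U(f,\B)$.
\end{proof}

\subsection{Traps and lags}
A non-empty set $M\in\BB$ is a \emph{trap} for $g$ if $gM\subseteq M$ and $M$ is covered by finitely many sets $A\in\BB$ with $gA\cap A=\emptyset$. In particular, a trap contains no fixed point of $g$. The \emph{entrance} of the trap is
$$
W=M\setminus gM.
$$
A \emph{marked trap} is a pair $(M,L)$, where $M$ is a trap and $L\in\BB$ is a non-empty subset of its entrance whose top rises. For fixed $M$ and $L$, being a trap and being a marked trap are open conditions on $g$.

The next lemma is where the order restricts the dynamics.

\begin{lemma}\label{rigid}
Let $M$ be a trap for $g$ with entrance $W$.
\begin{itemize}
\item[(a)] The top of $M$ falls and belongs to $W$.
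\item[(b)] Suppose that $(M,L)$ is a marked trap and that $\delta$ is a measurable function on $M$ with $\delta(gp)=\delta(p)$ for all $p\in M$. Then the value $\delta(\tp L)$ is also taken on $W\setminus L$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=\tp M$. Then $gt\in M$ and $gt\neq t$, so $gt<t$. As $gt=\tp gM$, it follows that $t\notin gM$. This proves (a).

For (b), let $\ell=\tp L$ and $S=\{p\in M\mid\delta(p)=\delta(\ell)\}$. Then $S$ is a trap. If $p\in S\cap gM$, then $g\inv p\in S$, so the entrance of $S$ is contained in $W$. By (a), $u=\tp S$ falls and belongs to $W$. Now $u\geq\ell$, and $u\neq\ell$ because $\ell$ rises. Hence $u>\tp L$, and so $u\in W\setminus L$.
\end{proof}

Let $n$ be a prime and $a\in\Z/n\Z$. We say that a marked trap $(M,L)$ has \emph{lag $a$ modulo $n$} if there is a measurable function $\phi\colon M\to\Z/n\Z$ such that
$$
\phi(gp)=\phi(p)+1\ \text{ on }M,\qquad \phi=a\ \text{ on }L,\qquad\phi=0\ \text{ on }W\setminus L.
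$$
This is again an open condition on $g$, since it is witnessed by the images of finitely many sets.

\begin{cor}\label{unique}
A marked trap has at most one lag modulo $n$.
\end{cor}

\begin{proof}
If $\phi$ and $\psi$ witness the lags $a$ and $b$, then $\phi-\psi$ is invariant, equals $a-b$ on $L$ and vanishes on $W\setminus L$. Apply Lemma \ref{rigid}(b).
\end{proof}

Thus every marked trap has a \emph{lag function}, a partial function on the primes. It is invariant under conjugation: if $(M,L)$ is a marked trap for $g$, then $(fM,fL)$ is a marked trap for $fgf\inv$ with the same lag function.

\begin{lemma}\label{exist}
The typical $g\in G$ has a trap, and each of its traps can be marked.
\end{lemma}

\begin{proof}
The set of elements with a trap is open and conjugacy invariant, so by Proposition \ref{dense} it is dense as soon as it is non-empty. Let $Q=\Z\cup\{\infty\}$, where $\Z$ carries the reverse of its usual order and $\infty$ is the greatest element. Let $s$ fix $\infty$ and act by $i\mapsto i+1$ on $\Z$. This is a model of the identity on the trivial subalgebra. The sets
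$$
R_0=\{0,2,4,\ldots\},\qquad R_1=\{1,3,5,\ldots\},\qquad Q\setminus(R_0\cup R_1)
$$
form an admissible partition, with $sR_0\subseteq R_1$ and $sR_1\subseteq R_0$. So $\iota(R_0\cup R_1)$ is a trap for the automorphism given by Lemma \ref{realise}.

Now fix $M\in\BB$. As $\BB$ is countable, it suffices to show that the elements for which $M$ can be marked are dense in the open set of elements for which $M$ is a trap. So let $M$ be a trap for $g$ with entrance $W$. Let $\A\ni M,W$ be any finite subalgebra so large that $M$ is a trap with entrance $W$ for all elements of $U(g,\A)$.

Enlarge the model $P$ by placing a copy of $\Z$, in its usual order, below all of $P$. On this copy put $s(i)=i+1$, and let $\lambda(i)$ be the atom containing $g^i\tp M$. The result is still a model, and $\lambda(0)\subseteq W$ by Lemma \ref{rigid}(a). The partition into $\{0\}$ and the sets $\lambda\inv A\setminus\{0\}$ is admissible, because the sets to be examined are $\{0\}$, $\{-1\}$ and $Q_e\setminus\{0,-1\}$. Take $g'$ and $\iota$ from Lemma \ref{realise} and put $L=\iota\{0\}\subseteq W$. The top of $g'^{\,-1}L=\iota\{-1\}$ is smaller than that of $L$. So $(M,L)$ is a marked trap for $g'$.
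\end{proof}

\subsection{Prescribing lags}
We now show that lags modulo large primes can be chosen freely. For use in Section \ref{powers}, we treat a trap for $g$ and a trap for $g\inv$ at the same time.

\begin{prop}\label{prescribe}
Let $(M,L)$ be a marked trap for $g$, and let $U$ be a neighbourhood of $g$. For every sufficiently large prime $n$ and every $a\in\Z/n\Z$, there is $g'\in U$ for which $(M,L)$ is a marked trap with lag $a$ modulo $n$.

Suppose in addition that $(M',L')$ is a marked trap for $g\inv$ with $M\cap M'=\emptyset$. Then, for every sufficiently large prime $n$ and all $a,a'\in\Z/n\Z$, we can also arrange that $(M',L')$ is a marked trap for $g'^{\,-1}$ with lag $a'$ modulo $n$.
\end{prop}

\begin{proof}
We prove the second statement. For the first, read the proof with $M'=L'=\emptyset$.

Let $W=M\setminus gM$ and $W'=M'\setminus g\inv M'$. Choose a finite subalgebra $\A$ containing $M,W,L,M',W',L'$, so large that $U(g,\A)\subseteq U$ and that the two marked traps persist throughout $U(g,\A)$ with the same entrances. Let $n$ be a prime greater than the number of atoms of $\A$.

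For an edge $(A,B)$ we have
$$
A\subseteq M\Longleftrightarrow B\subseteq M\setminus W,\qquad\qquad B\subseteq M'\Longleftrightarrow A\subseteq M'\setminus W'.
$$
So a walk never leaves $M$, and it enters $M$ exactly when it is at a vertex in $W$. The same holds for $M'$ and $W'$ with time reversed. In particular, a cycle that meets $M$ or $M'$ lies inside it.

\smallskip
\emph{Step 1: making the upper ends periodic.} Let $O\subseteq P$ be the union of the $g$-orbits of the points $t_e$. It is a model with finitely many orbits. For an infinite orbit $\alpha\subseteq O$, let $E_\alpha$ be the set of edges that label arbitrarily large points of $\alpha$. If $e\in E_\alpha$, then $t_e$ is greater than every point of $\alpha$, since $\alpha$ has no greatest element. Applying the powers of $g$, we get:
\begin{equation}\tag{$*$}
\text{for }e\in E_\alpha,\text{ the whole orbit of }t_e\text{ lies above }\alpha.
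\end{equation}

Sufficiently high up in $\alpha$, all labels belong to $E_\alpha$ and none of the points $t_e$ occurs. This part of the walk repeats a vertex, so some segment of it is a simple cycle $C_\alpha$. Change the labels of the points of $\alpha$ above this segment so that the walk goes round $C_\alpha$ for ever. Here ``above'' means later in time if $\alpha$ rises, and earlier if $\alpha$ falls.

Do this for every infinite orbit in $O$. The points $t_e$ keep their labels, and by $(*)$ each $t_e$ is still the greatest point labelled $e$. So we still have a model. From now on, labels in $O$ are the new ones.

\smallskip
\emph{Step 2: adding an orbit above each periodic end.} Suppose that $C_\alpha$ lies in $M$ or in $M'$. Let $u$ be the least of the points $t_e$ with $e\in C_\alpha$, and let $\beta$ be its orbit. Since $u\in M\cup M'$, the orbit $\beta$ is infinite, and by $(*)$ it lies above $\alpha$.

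Add a new orbit $\alpha^*=\{p^*\mid p\in\beta\}$, with $s(p^*)=(gp)^*$, placing each $p^*$ immediately below $p$. If the same $\beta$ serves several orbits $\alpha$, order the copies of each $p$ according to one fixed enumeration of those orbits. Then $s$ is an order automorphism. For $p\geq u$, give $p^*$ the label of $p$. For $p\leq u$, let the labels of the points $p^*$ go round $C_\alpha$ for ever. The two rules fit together at $u^*$, because the label of $u$ belongs to $C_\alpha$.

If $p\geq u$ has label $e$, then $p^*<p\leq t_e$. If $p\leq u$, then $p^*<u\leq t_e$ for every $e\in C_\alpha$. So the greatest point with a given label has not changed, and the enlarged order $Q$ is a model with finitely many orbits. We record two properties of it.
\begin{itemize}
\item[(i)] Every infinite orbit $\gamma$ of $Q$ is equal to, or is a copy of, an infinite orbit $\alpha\subseteq O$, and the upper end of $\gamma$ goes round $C_\alpha$.
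\item[(ii)] If this cycle $C_\alpha$ lies in $M$ or $M'$, then $\alpha^*$ lies entirely above $\gamma$, and the lower end of $\alpha^*$ goes round $C_\alpha$.
\end{itemize}

\smallskip
\emph{Step 3: choosing the phases.} An orbit of $Q$ whose walk visits $M$ is infinite. The walk either stays in $M$ throughout, or enters it once, at a vertex in $W$, and remains there. So we can define $\phi\colon\{q\mid\lambda(q)\subseteq M\}\to\Z/n\Z$, one orbit at a time, such that $\phi(sq)=\phi(q)+1$ and
$$
\phi(q)=a\ \text{ if }\lambda(q)\subseteq L,\qquad\phi(q)=0\ \text{ if }\lambda(q)\subseteq W\setminus L.
$$
Define $\phi'$ over $M'$ in the same way, using $s\inv$, $a'$, $L'$ and $W'$. Let $\RR$ be the partition of $Q$ according to the value of $\lambda$ and, where defined, the value of $\phi$ or $\phi'$.

We claim that $\RR$ is admissible. Let $S=R\cap s\inv R'$ be non-empty, and let $e$ be the common label of its points. Suppose first that $e$ lies neither inside $M$ nor inside $M'$. Then any endpoint of $e$ in $M\cup M'$ is contained in $W$ or $W'$, where the phase is determined by the vertex. So $S=Q_e$, which has a greatest element.

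Suppose next that $e$ lies inside $M$; the case of $M'$ is the same. Then
$$
S=\{q\in Q_e\mid\phi(q)=j\}
$$
for some $j$. Assume that $S$ has no greatest element. As there are finitely many orbits, there is an orbit $\gamma$ such that $S\cap\gamma$ is cofinal in $S$. Then $S\cap\gamma$ has no greatest element, so it contains arbitrarily large points of $\gamma$. With $\alpha$ as in (i), it follows that $e\in C_\alpha$, and hence that $C_\alpha$ lies in $M$.

By (ii), the lower end of $\alpha^*$ passes through $e$ once in every $|C_\alpha|$ steps. Since $|C_\alpha|<n$ and $n$ is prime, $\phi$ takes every value at these passages. Thus $\alpha^*$ contains a point of $S$. This point lies above all of $\gamma$, which contradicts cofinality and proves the claim.

Finally, let $g'$ and $\iota$ be given by Lemma \ref{realise}. The sets $\iota(\phi\inv\{j\})$ partition $M$, and $g'$ maps the $j$th of them into the $(j+1)$st. The set $L$ lies in the one with $j=a$, and $W\setminus L$ lies in the one with $j=0$. So $(M,L)$ has lag $a$ modulo $n$ for $g'$. Likewise $(M',L')$ has lag $a'$ modulo $n$ for $g'^{\,-1}$.
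\end{proof}

\begin{thm}\label{meagre}
Every conjugacy class in $\Aut(\BB)$ is meagre. In particular, $\BB$ has no generic automorphism.
\end{thm}

\begin{proof}
For $M,L\in\BB$ and a partial function $\kappa$ on the primes, let $N(M,L,\kappa)$ be the set of $g\in G$ for which $(M,L)$ is a marked trap with lag function $\kappa$.

This set is nowhere dense. Indeed, let $U$ be an open set meeting it. Take a large prime $n$ and some $a\neq\kappa(n)$, where any $a$ will do if $\kappa(n)$ is undefined. The elements of $U$ for which $(M,L)$ is a marked trap with lag $a$ modulo $n$ form an open set. It is non-empty by Proposition \ref{prescribe} and disjoint from $N(M,L,\kappa)$ by Corollary \ref{unique}.

Now fix $f\in G$. It has only countably many marked traps, so their lag functions form a countable set $K$. A conjugate of $f$ either has no marked trap or belongs to one of the countably many sets $N(M,L,\kappa)$ with $\kappa\in K$. By Lemma \ref{exist}, the elements without a marked trap form a meagre set. So the conjugacy class of $f$ is meagre.
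\end{proof}

For a Fra\"iss\'e class, a dense conjugacy class in the automorphism group of the limit is equivalent to the joint embedding property for the class of partial automorphisms. A comeagre conjugacy class is equivalent to joint embedding together with weak amalgamation (A. A. Ivanov \cite{ivanov}, Kechris and Rosendal \cite{kr}). So Proposition \ref{dense} and Theorem \ref{meagre} give the following.

\begin{cor}
The class of finite naturally ordered Boolean algebras with a partial automorphism has the joint embedding property but not the weak amalgamation property.
\end{cor}

\section{Roots and powers of typical automorphisms}\label{powers}

We first collect what Proposition \ref{prescribe} says about the typical automorphism.

\begin{lemma}\label{typical}
The typical $g\in G$ has the following properties.
\begin{itemize}
\item[(a)] Every marked trap for $g$ has lag $1$ modulo some prime $n\geq5$.
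\item[(b)] If $(M,L)$ is a marked trap for $g$, $(M',L')$ is a marked trap for $g\inv$ and $M\cap M'=\emptyset$, then their lag functions are different.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $M$ and $L$. Within the open set of elements for which $(M,L)$ is a marked trap, those with lag $1$ modulo some prime $n\geq5$ form an open set, which is dense by Proposition \ref{prescribe}. There are countably many pairs $(M,L)$, so (a) follows. For (b), argue in the same way with the condition that the two lags are $0$ and $1$ modulo some prime, and use Corollary \ref{unique}.
\end{proof}

\begin{thm}\label{roots}
The typical automorphism $g$ of $\BB$ has no $k$th root for any $k\geq2$, and it is not conjugate to $g^k$ for any integer $k\neq1$.
\end{thm}

\begin{proof}
Let $g$ satisfy the conclusions of Lemmas \ref{exist} and \ref{typical}, and let $N$ be a trap for $g$.

Suppose that $h^k=g$ with $k\geq2$, and put
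$$
M=N\cup hN\cup\ldots\cup h^{k-1}N.
$$
Then $hM\subseteq M$, and $M$ is a trap for $g$ because $h$ commutes with $g$. With $W_0=M\setminus hM$, its entrance is the disjoint union
$$
W=W_0\cup hW_0\cup\ldots\cup h^{k-1}W_0.
$$
Since $M$ can be marked, $W$ contains a point that rises under $g$. Applying a power of $h$, we find such a point $\ell$ in $W_0$. Take a set in $\BB$ with top $\ell$ and let $L$ be its intersection with $W_0$. Then $(M,L)$ is a marked trap, so some $\phi$ witnesses that it has lag $1$ modulo a prime $n\geq5$.

The function $\delta(p)=\phi(hp)-\phi(p)$ is measurable on $M$ and satisfies $\delta(gp)=\delta(p)$. As $hL\subseteq hW_0\subseteq W\setminus L$, we have $\delta=-1$ on $L$. Now let $p\in W\setminus L$, so that $\phi(p)=0$, and say $p\in h^iW_0$. If $i<k-1$, then $hp\in W\setminus L$ and $\delta(p)=0$. If $i=k-1$, then $hp=gq$ for some $q\in W_0$, and $\delta(p)=\phi(q)+1\in\{1,2\}$. Since $n\geq5$, the value $-1$ is not taken on $W\setminus L$. This contradicts Lemma \ref{rigid}(b), so $g$ has no proper roots.

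It follows that $g$ is not conjugate to $g^k$ when $|k|\geq2$, as $g^k$ has a $|k|$th root. Also $g$ is not the identity, since it has a trap. It remains to consider $k=-1$.

Suppose that $fgf\inv=g\inv$, and note that $f\inv$ satisfies the same equation. The set $fN$ is a trap for $g\inv$. It differs from $N$, for otherwise $gN=N$, contrary to Lemma \ref{rigid}(a). So $N$ cannot be contained in both $fN$ and $f\inv N$. Replacing $f$ by $f\inv$ if necessary, we may assume that $M=N\setminus fN$ is non-empty.

If $gp\in fN$, then $p\in g\inv fN\subseteq fN$. Hence $gM\subseteq M$, and $M$ is a trap for $g$. Mark it by some $L$. Then $(fM,fL)$ is a marked trap for $g\inv$ with the same lag function as $(M,L)$, and $fM\subseteq fN$ is disjoint from $M$. This contradicts Lemma \ref{typical}(b).
\end{proof}

\section{Conjugacy classes in the ordered vector space}

We begin with a representation of $\VV$ like that of Section \ref{points}. The natural order of $F^m$ determines its basis. Indeed, the span of the first $i$ basis vectors is the initial segment of size $|F|^i$, and the next element is the $(i+1)$st basis vector times the least non-zero scalar. For a subspace $E\subseteq F^m$, call an index a \emph{pivot} of $E$ if it is the last non-zero coordinate of some vector in $E$. Restriction to the pivots is then the unique linear order isomorphism of $E$ with $F^{\dim E}$.

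Passing to the direct limit, we obtain a linear order $P$ and an identification of $\VV$ with a subspace of $F^P$. The support of every non-zero $x\in\VV$ has a greatest element $\tp x$, and
$$
x<y\quad\Longleftrightarrow\quad x(p)<y(p)\ \text{ for }p=\tp(x-y).
$$
The same formula defines a natural order on any finite-dimensional space of functions on a linear order in which all non-zero vectors have tops. A linear order embedding $\iota$ between two such spaces satisfies
\begin{equation}\tag{$**$}
(\iota y)(\tp\iota x)=y(\tp x)\qquad\text{for all }y\text{ and all }x\neq0.
\end{equation}
Automorphisms of $\VV$ act on $P$, with $(gx)(gp)=x(p)$.

For $g\in\Aut(\VV)$ and $x\neq0$, we use the conjugacy invariant sequence
$$
\sigma(g,x)=\big((g^nx)(\tp x)\big)_{n\geq1}.
$$

\begin{lemma}\label{vector}
Let $x\neq0$, and suppose that $p=\tp x$ rises under $g$. Then every neighbourhood of $g$ contains some $g'$ with $\sigma(g',x)\neq\sigma(g,x)$.
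\end{lemma}

\begin{proof}
Let $E\ni x$ be a finite-dimensional subspace. We look for $g'$ agreeing with $g$ on $E$. Put $E_1=E+gE$, and let $K$ be the finite set of $k\in\Z$ such that $g^kp$ is the top of a vector in $E_1$. Let $V_p$ be the subspace consisting of $0$ and the vectors with top at most $p$.

The vectors $g^nx$, $n\geq1$, have distinct tops above $p$, so they are independent modulo $V_p$. We can therefore choose $n\geq1$ and a linear functional $\epsilon$ on $\VV$ such that
$$
\epsilon(g^nx)=1\qquad\text{and}\qquad\epsilon=0\ \text{ on }\ V_p+\sum_{k\in K}g^{-k}E_1.
$$
For $y\in\VV$, define $\hat y\in F^P$ by
$$
\hat y(g^kp)=y(g^kp)+\epsilon(g^{-k}y)\qquad(k\in\Z),
$$
and by $\hat y(q)=y(q)$ off the orbit of $p$. The correction vanishes when $g^kp\geq\tp y$, so $\hat y$ has the same top as $y$. Thus $y\mapsto\hat y$ is linear and injective, and it induces a new order $<'$ on $\VV$ which is natural on finite-dimensional subspaces. Since $\widehat{gy}(gq)=\hat y(q)$, this order is preserved by $g$. It agrees with $<$ on $E_1$, because vectors of $E_1$ are unchanged at the pivots of $E_1$.

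Let $E_2$ be spanned by $E$ and $gx,\ldots,g^nx$. Choose an order embedding $\iota$ of $(E_2+gE_2,<')$ into $(\VV,<)$ that is the identity on $E_1$. Extend the map $\iota y\mapsto\iota gy$, $y\in E_2$, to an automorphism $g'$ of $\VV$. Then $g'$ agrees with $g$ on $E$ and $g'^{\,n}x=\iota g^nx$. By $(**)$,
$$
(g'^{\,n}x)(p)=\widehat{g^nx}(p)=(g^nx)(p)+1.\qedhere
$$
\end{proof}

\begin{thm}
Every conjugacy class in $\Aut(\VV)$ is meagre.
\end{thm}

\begin{proof}
The automorphisms with a rising point form an open set, and we first check that it is dense. Given $g$ and a finite-dimensional $E$, order $(E+gE)\oplus Fy\oplus Fz$ by adding two new coordinates below the old ones, with $\tp y<\tp z$. Embed this space into $\VV$ over $E+gE$. The linear map that equals $g$ on $E$ and sends $y$ to $z$ preserves the order. So it extends to an automorphism, under which $\tp y$ rises.

For fixed $x\neq0$ and a fixed sequence $\sigma$, the set of $g$ such that $\tp x$ rises and $\sigma(g,x)=\sigma$ is closed. The condition that $\tp x$ rises is open, so by Lemma \ref{vector} this set has empty interior. A given $f\in\Aut(\VV)$ has only countably many sequences $\sigma(f,x)$. Hence the conjugates of $f$ that have a rising point are covered by countably many of these nowhere dense sets, and the conjugacy class of $f$ is meagre.
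\end{proof}

\end{document}
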